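\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ftw}{f^{\mathrm{tw}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}

\title{Bounded treewidth in online Ramsey games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Ramsey game with \(q\) colors, Builder presents the edges of a graph one by one, Painter colors each edge as it appears, and Builder tries to obtain a given graph \(H\) in a single color. We prove that for all \(q\) and \(k\) there is a constant \(N\) such that Builder can force every graph of treewidth at most \(k\) without ever exceeding treewidth \(N\). This answers the treewidth case of a question that goes back to Grytczuk, Ha\l uszczak and Kierstead and was recently raised again by Chen, Lin and Song. The corresponding offline statement is known to fail even for trees. For \(k=2\) we show that the best constant grows linearly with \(q\) and equals \(3\) for two colors.
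\end{abstract}

\section{Introduction}

Fix a finite graph \(H\) and an integer \(q\ge2\). The \(q\)-color online Ramsey game starts with infinitely many vertices and no edges. In each round Builder adds an edge, and Painter must give it one of \(q\) colors before the next edge is shown. Builder wins when a monochromatic copy of \(H\) appears. The game was studied by Beck~\cite{Beck} and by Kurek and Ruci\'nski~\cite{KR}, whose main interest was the number of rounds.

Grytczuk, Ha\l uszczak and Kierstead~\cite{GHK} asked instead how simple the structure of Builder's graph can be. As formulated by Conlon, Fox and Sudakov~\cite[Section~4]{CFS}, their question concerns parameters such as chromatic number, degeneracy, treewidth, thickness and genus: can Builder win while the parameter of his graph stays bounded by a function of the parameter of \(H\)? For chromatic number the answer is yes, and no increase is needed~\cite{GHK,KK}. For degeneracy, a positive answer was given in~\cite{CFS}, and Chen, Lin and Song~\cite{CLS} recently showed that here too no increase is needed. The game has also been studied on graphs of bounded degree~\cite{BGKMSW} and on planar graphs, where Builder can force every outerplanar graph~\cite{Pet}.

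This paper is about treewidth. A finite graph has \emph{treewidth} at most \(k\) if it is a subgraph of a chordal graph with no clique on \(k+2\) vertices. Following~\cite{CLS}, let \(\ftw_q(k)\) be the least \(t\) such that, with \(q\) colors, Builder can force every graph of treewidth at most \(k\) while his own graph has treewidth at most \(t\). If there is no such \(t\), put \(\ftw_q(k)=\infty\).

The result of~\cite{GHK} on forests says that \(\ftw_q(1)=1\). Choi, Choi, Jeong and Oum~\cite{CCJO} proved that with two colors Painter can avoid monochromatic triangles on graphs of treewidth at most \(2\), so that
\begin{align}\label{eq:ccjo}
 \ftw_2(2)\ge3.
\end{align}
Any upper bound must rely on Builder seeing Painter's answers. Indeed, Kam\v cev, Liebenau, Wood and Yepremyan~\cite{KLWY} showed that for every \(t\) there is a tree \(T\) such that every \(t\)-degenerate graph, and hence every graph of treewidth \(t\), has a \(2\)-edge-coloring with no monochromatic \(T\). To our knowledge, the following problem was open for every \(k\ge2\) and every \(q\ge2\).

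\begin{problem}[see \cite{GHK,CFS,CLS}]\label{p:tw}
Is \(\ftw_q(k)\) finite?
\end{problem}

We show that it always is.

\begin{theorem}\label{thm:main}
For every \(q\ge2\) and \(k\ge1\) there is an integer \(N=N(q,k)\) such that, for every graph \(H\) of treewidth at most \(k\), Builder has a winning strategy in the \(q\)-color online Ramsey game for \(H\) in which his graph always has treewidth less than \(N\). That is,
\[
 \ftw_q(k)<\infty .
\]
\end{theorem}

Our \(N(q,k)\) is very large. For \(k=2\) we find the right order of magnitude. It shows that, unlike for chromatic number and degeneracy, the bound has to depend on the number of colors.

\begin{theorem}\label{thm:two}
For every \(q\ge2\) we have \(q/5<\ftw_q(2)\le q+1\). Moreover, \(\ftw_2(2)=3\).
\end{theorem}

The strategies for degeneracy in~\cite{CFS,CLS} attach a vertex to every \(d\)-subset of a large set, which creates large treewidth when \(d\ge2\). Our argument is of a different kind and has three steps. First, if Painter can survive, we turn her strategy into one infinite colored graph with no monochromatic \(H\) and with many automorphisms. Second, we say, roughly, that red is dense if every weighted clique in some family has an \(\eps\)-fraction whose common red neighborhood is again dense. We prove that a dense color contains all graphs of treewidth at most \(k\). Third, we show that if no color is dense, then two copies of a suitable weighted clique are completely joined although every color has density less than \(1/q\) between them, which is absurd. The main difficulty is to keep the sizes of all cliques independent of \(H\). For this we give each clique a rank, which measures how far it can be extended, and always work with a weighted clique of bounded size and least possible rank.

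Several ingredients adapt known ideas. The first step is an amalgamation construction with existentially closed structures, as in model theory~\cite{Hodges}. The definition of density is modeled on the decomposition of a \(k\)-tree into layers of treewidth \(k-1\); see~\cite{DMW}. The passage from sparse pairs to sparse sets in the third step is in the spirit of Graham, R\"odl and Ruci\'nski~\cite{GRR}.

\section{Proof of the main theorem}\label{sec:proof}

In this section graphs other than \(H\) may be infinite. Their edges are colored with \(q\) colors, and isomorphisms preserve colors. Cliques are finite and may be empty.

\subsection{A symmetric board}

If a group \(\Gamma\) acts on a graph and \(C\) is a set of vertices, let \(\Gamma_C\) be the subgroup fixing every vertex of \(C\). A \emph{\(C\)-conjugate} of an object is its image under an element of \(\Gamma_C\). In the next lemma, ``\(X\) is free over \(C\)'' should be read as saying that Builder has an unlimited supply of copies of \(X\) which are attached to the rest of the graph only through \(C\).

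\begin{lemma}\label{lem:board}
Let \(N\ge1\), and suppose that Builder cannot force \(H\) with \(q\) colors while keeping the treewidth below \(N\). Then there are a \(q\)-edge-colored graph \(G\) with no monochromatic \(H\), a group \(\Gamma\) of automorphisms of \(G\), and a \(\Gamma\)-invariant relation ``\(X\) is free over \(C\)'' with the following properties. The relation holds only if \(X\ne\emptyset\), \(X\cap C=\emptyset\) and \(C\cup X\) is a clique. Moreover:
\begin{enumerate}
\item[\textup{(S1)}] Some single vertex is free over \(\emptyset\).
\item[\textup{(S2)}] If \(X\) is free over \(C\), then every finite set is disjoint from some \(C\)-conjugate of \(X\).
\item[\textup{(S3)}] If \(X\) is free over \(C\), the set \(Y\) is nonempty and disjoint from \(C\), and \(C\cup X\cup Y\) is a clique, then \(Y\) is free over \(C\).
\item[\textup{(S4)}] If \(X\) and \(Y\) are free over \(C\) and \(|C|+|X|+|Y|\le N\), then \(Y\) has a \(C\)-conjugate \(Y^*\) such that \(Y^*\) is free over \(C\cup X\) and \(X\) is free over \(C\cup Y^*\).
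\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{position} is a colored chordal graph whose cliques have at most \(N\) vertices. Consider the game in which Builder, in each round, adds finitely many vertices and edges so that the graph remains chordal with cliques of size at most \(N\), and Painter colors the new edges. A position is \emph{safe} if Painter, starting from it, can avoid a monochromatic \(H\) forever. From any other position Builder has a winning strategy, since his wins occur at finite times. By assumption, the empty position is safe.

Write \(A\le B\) if \(A\) is an induced subgraph of \(B\) and the remaining vertices can be well-ordered so that, for each of them, its \emph{parents} (the neighbors that precede it or lie in \(A\)) form a clique. We then call \(B\) an \emph{extension} of \(A\), and a \emph{finite extension} if there are finitely many new vertices. The relation \(\le\) is transitive, and an extension of a chordal graph is chordal. We use four facts about positions.
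\begin{enumerate}
\item[(a)] If \(A\le B\), then a set \(C\subseteq V(A)\) which separates two vertices in \(A\) also separates them in \(B\). Indeed, an induced path with ends in \(A\) lies in \(A\), as otherwise its latest vertex outside \(A\) has two nonadjacent parents.
\item[(b)] If \(A\le B\), then every finite subset of \(V(B)\) lies in a finite extension \(B'\) of \(A\) with \(B'\le B\). To get \(B'\), close the set under taking parents; the closure is finite by K\H onig's lemma.
\item[(c)] If \(A\le B\) and \(B\) is safe, then so is \(A\). Indeed, every legal sequence of moves from \(A\) is also legal from \(B\).
\item[(d)] A position is safe if each finite set of its vertices lies in a safe induced subgraph. Indeed, by K\H onig's lemma a winning strategy of Builder has a finite game tree. Its moves and its final copies of \(H\) involve finitely many vertices, and it wins from every induced subgraph containing these.
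\end{enumerate}

The \emph{amalgam} over \(A\) of a collection of extensions of \(A\) is their union, after they have been made disjoint outside \(A\). It is an extension of each of them. Call a safe position \(A\) \emph{closed} if every amalgam over \(A\) of safe extensions of \(A\) is safe.

We claim that every safe position \(A_0\) has a closed extension. Given a safe \(A_i\), take one finite extension of each isomorphism type over \(A_i\). By (d) and Zorn's lemma, there is a maximal subcollection whose amalgam is safe; let \(A_{i+1}\) be this amalgam. The union \(A\) of all the \(A_i\) is safe by (d). To show that it is closed, it suffices by (b)--(d) to consider finitely many safe finite extensions of \(A\), with sets of new vertices \(P_1,\ldots,P_r\). Let \(i\) be so large that \(A_i\) contains all neighbors of these sets in \(A\). We have \(A_{i+t}+P_t\le A+P_t\), so \(A_{i+t}+P_t\) is safe. By maximality, a copy \(P_t'\) of \(P_t\) was added in passing from \(A_{i+t-1}\) to \(A_{i+t}\). By induction on \(t\),
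\[
 A_i+P_1'+\cdots+P_t'\ \le\ A_{i+t-1}+P_t'\ \le\ A_{i+t}.
\]
Hence \(A_i+P_1+\cdots+P_r\) is safe for all large \(i\), and the claim follows from (d).

Let \(G_0\) be closed. Given \(G_i\), form the amalgam over \(G_i\) of its safe extensions of cardinality at most \(|G_i|+\aleph_0\), one of each isomorphism type over \(G_i\), and let \(G_{i+1}\) be a closed extension of this amalgam. The union \(G\) of the \(G_i\) is safe, so it has no monochromatic \(H\). Call a set \emph{small} if it lies in some \(G_i\), and call a small closed \(A\le G\) a \emph{base}. The construction gives the following.
\begin{enumerate}
\item[(e)] Let \(A\) be a base and let \(B\) be a safe extension of \(A\) of cardinality at most \(|G_i|+\aleph_0\), where \(A\subseteq G_i\). Then the amalgam of \(B\) and \(G_i\) over \(A\) is safe, so it is isomorphic over \(G_i\) to a small \(M\le G\). In particular, \(B\) is isomorphic over \(A\) to a small \(B'\le G\).
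\end{enumerate}
Let \(\Gamma\) consist of the automorphisms \(g\) of \(G\) such that \(g\) and \(g^{-1}\) map small sets to small sets. These map bases to bases. By (e), an isomorphism between two bases extends, for each large \(i\), to an isomorphism from \(G_i\) onto a base. Applying this alternately to the map and to its inverse, we see that every isomorphism between bases extends to an element of \(\Gamma\).

Suppose that \(X\ne\emptyset\), \(X\cap C=\emptyset\) and \(C\cup X\) is a clique. Declare \(X\) free over \(C\) if some base \(A\supseteq C\), called a \emph{witness}, is disjoint from the component of \(G-C\) containing \(X\). This relation is \(\Gamma\)-invariant, and (S3) is immediate. Adding an isolated vertex to \(G_0\) is a legal move, so (S1) follows from (e) and (a).

Let \(X\) be free over \(C\) with witness \(A\), and apply (e) to a base \(B\) containing \(A\) and \(X\). The isomorphism \(B\to B'\) extends to some \(g\in\Gamma_C\). In \(M\), and hence in \(G\), the set \(C\) separates \(gX\) from \(G_i-C\). Thus, for every large \(i\), some \(C\)-conjugate of \(X\) has witness \(G_i\). This proves (S2).

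For (S4) we may replace \(X\) and \(Y\) by \(C\)-conjugates, and so assume that they have a common witness \(A\). Let \(B\) be a base containing \(A\), \(X\) and \(Y\). We first check that \(A+Y\le B\). Take a finite extension \(B'\le B\) of \(A\) containing \(Y\), and let \(Q\) be the component of \(B'-C\) containing \(Y\). Then \(Q\) is finite and disjoint from \(A\). A finite chordal graph is an extension of each of its cliques, so we can add the vertices of \(Q\setminus Y\) to \(A+Y\) one by one. The other new vertices of \(B'\) have no neighbors in \(Q\) and can follow in their old order. Hence \(A+Y\le B'\le B\). Likewise \(A+X\le B\).

Now take the amalgam over \(A\) of \(B\) and a second copy \(B^*\) of \(B\), which is safe. Let \(Y^*\) be the copy of \(Y\) in \(B^*\), and add all edges between \(X\) and \(Y^*\). By the previous paragraph, the resulting graph \(E\) is an extension of both \(B\) and \(B^*\). Each of its new cliques lies in \(C\cup X\cup Y^*\). So this move is legal, and the new edges have a coloring for which \(E\) is safe. By (e), applied over \(B\), we may assume that \(E\le G\) and that \(E\) is small. Then \(B^*\) is a base, so \(Y^*\) is a \(C\)-conjugate of \(Y\). Finally, by (a), the base \(B\) witnesses that \(Y^*\) is free over \(C\cup X\), and \(B^*\) witnesses that \(X\) is free over \(C\cup Y^*\).
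\end{proof}

We call \(G\), together with \(\Gamma\) and the freeness relation, an \emph{\(N\)-board} for \(H\). Repeated use of (S4) and (S3) gives one more property.
\begin{enumerate}
\item[(S5)] If \(X_1,\ldots,X_r\) are free over \(C\) and \(|C|+\sum|X_i|\le N\), then they have \(C\)-conjugates whose union is free over \(C\).
\end{enumerate}

\subsection{Dense complexes}

Fix an edge-colored graph and one color, which we call red. None of the constants below depends on the graph. A \emph{complex} is a family of cliques closed under taking subsets. For a complex \(\cF\) and sets \(W\subseteq Z\), put
\[
 \cF(Z,W)=\{Y:\ Y\cap Z=\emptyset,\ Y\cup Z\in\cF,\ \text{all edges between \(W\) and \(Y\) are red}\}.
\]
This is a subcomplex of \(\cF\), and it is empty if \(Z\notin\cF\).

Let \(0<\eps\le1\). A complex is \emph{\((0,\eps)\)-dense} if it contains infinitely many singletons. Suppose that \((j,\eps)\)-density has been defined, and let \(\cE\subseteq\cF\) be complexes. We say that \(Z\) \emph{extends into} \(\cE\) if for every weighting \(\sigma\colon Z\to[0,\infty)\) there is \(W\subseteq Z\) such that
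\[
 \sigma(W)\ge\eps\,\sigma(Z)\qquad\text{and}\qquad \cE\cap\cF(Z,W)\ \text{is \((j,\eps)\)-dense}.
\]
Then \(\cF\) is \emph{\((j+1,\eps)\)-dense} if it has a nonempty subcomplex \(\cE\), called a \emph{core}, all of whose members extend into \(\cE\). Taking \(Z=\emptyset\) shows that a core is \((j,\eps)\)-dense. The following facts are immediate by induction on \(j\).
\begin{enumerate}
\item[(D1)] A complex containing a \((j,\eps)\)-dense complex is \((j',\eps')\)-dense for all \(j'\le j\) and \(\eps'\le\eps\).
\item[(D2)] A \((j,\eps)\)-dense complex remains so if we delete all members meeting a given finite set, or all members of size greater than \(2^j\).
\end{enumerate}

\begin{lemma}\label{lem:embed}
If some complex is \((k,1)\)-dense, then every finite graph of treewidth at most \(k\) has a red copy.
\end{lemma}

\begin{proof}
We show by induction that a \((j,1)\)-dense complex \(\cF\) contains a nonempty complex \(\cR\) of red cliques in which every member of size at most \(j\) can be enlarged by one vertex in infinitely many ways. This is clear for \(j=0\). Let \(\cF\) be \((j+1,1)\)-dense with core \(\cE\). For \(Z\in\cE\), a positive weighting shows that \(\cE\cap\cF(Z,Z)\) is \((j,1)\)-dense. Let \(\cR_Z\) be its subcomplex given by induction, and put
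\[
 \cR=\{Z'\cup Y:\ Z\in\cE\text{ is a red clique},\ Z'\subseteq Z,\ Y\in\cR_Z\}.
\]
Consider a member \(Z'\cup Y\) of size at most \(j+1\). If \(|Y|\le j\), we enlarge \(Y\) within \(\cR_Z\). Otherwise \(Z'=\emptyset\), and we add any singleton of \(\cR_Y\). This completes the induction.

A graph of treewidth at most \(k\) is a subgraph of a graph built by repeatedly joining a new vertex to a clique of size at most \(k\). We embed the latter graph vertex by vertex, keeping the image of every clique in \(\cR\).
\end{proof}

Suppose that \(\cF\) is not \((j+1,\eps)\)-dense. Put \(\cF_0=\cF\), let \(\cF_{\xi+1}\) consist of the members of \(\cF_\xi\) that extend into \(\cF_\xi\), and take intersections at limit ordinals. If a set extends into a complex then so do its subsets, so each \(\cF_\xi\) is a complex. As there is no core, \(\cF_\xi\) is eventually empty. The \emph{rank} \(\rho(Z)\) of \(Z\in\cF\) is the largest ordinal \(\xi\) with \(Z\in\cF_\xi\). For \(Z\notin\cF\) put \(\rho(Z)=-1\). Define
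\[
 \cF^{Z,W}=\{Y\in\cF(Z,W):\ \rho(Y)\ge\rho(Z)\}.
\]
For every nonempty clique \(Z\) we can fix a probability measure \(\sigma_Z\) on \(Z\) such that
\begin{align}\label{eq:rank}
 \cF^{Z,W}\text{ is not \((j,\eps)\)-dense whenever \(W\subseteq Z\) and \(\sigma_Z(W)\ge\eps\).}
\end{align}
For \(Z\in\cF\) this holds because \(Z\) does not extend into \(\cF_{\rho(Z)}\). For \(Z\notin\cF\) any measure will do.

A \emph{block} is a pair \((X,\mu)\), where \(X\) is a clique, called the \emph{carrier}, and \(\mu\) is a probability measure on \(X\), not necessarily of full support. Its \emph{size} is \(|X|\), and it \emph{lies in} a complex if \(X\) does. Given a family \(\cB\) of blocks and \(0<\eta\le1\), a block \((Y,\nu)\) is an \emph{\(\eta\)-piece} of \(\cB\) if
\[
 \eta\nu\le\sum_i p_i\mu_i
\]
pointwise, for some convex combination of blocks \((X_i,\mu_i)\in\cB\) with all \(X_i\subseteq Y\). A \(1\)-piece, for which equality must hold, is a \emph{mixture}. An \(\eta'\)-piece of a family of \(\eta\)-pieces of \(\cB\) is an \(\eta\eta'\)-piece of \(\cB\).

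Let \(u_Z\) be the uniform probability measure on \(Z\). A \emph{\(j\)-decomposition} of \((X,\mu)\) is an expression \(\mu=\sum p_Zu_Z\) with all \(p_Z>0\), where the \emph{parts} \(Z\) are distinct nonempty subsets of \(X\) of size at most \(2^j\). Every block has one, into singletons. When ranks are defined, the \emph{height} of the decomposition is the largest rank of a part. A block \emph{\(j\)-escapes} a complex if it has a \(j\)-decomposition with no part in that complex. The next computation will be used twice.

\begin{lemma}\label{lem:descent}
Suppose that \(\cF\) is not \((j+1,\eps)\)-dense. Let \((X,\alpha)\) have a \(j\)-decomposition \(\sum p_Zu_Z\) of height \(h\), and let \(\cZ\) be a set of parts with \(\sum_{Z\in\cZ}p_Z\ge\eps\). For each \(Z\in\cZ\), let \(W_Z\subseteq Z\), and let \((Y_Z,\beta_Z)\) be a block that \(j\)-escapes \(\cF^{Z,W_Z}\). Assume that \(Y_Z\cap X=\emptyset\), that all edges from \(W_Z\) to the support of \(\beta_Z\) are red, and that \(X^*=X\cup\bigcup_{Z\in\cZ} Y_Z\) is a clique. Then one of the following holds.
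\begin{enumerate}
\item[\textup{(a)}] For some \(Z\in\cZ\), a block \((Y_Z,\beta)\) with \(\beta\le2\beta_Z\) has a \(j\)-decomposition of height less than \(h\).
\item[\textup{(b)}] Some \((\eps/4)\)-piece \((X^*,\nu)\) of the family formed by \((X,\alpha)\) and the \((Y_Z,\beta_Z)\) is a block that \((j+1)\)-escapes \(\cF\).
\end{enumerate}
\end{lemma}

\begin{proof}
Take \(j\)-decompositions \(\beta_Z=\sum_Yp_{Z,Y}u_Y\) with no part in \(\cF^{Z,W_Z}\). Each part \(Y\) is disjoint from \(Z\) and joined in red to \(W_Z\). So either \(\rho(Y)<\rho(Z)\le h\) or \(Y\cup Z\notin\cF\). If for some \(Z\) the parts of the first kind have total weight at least \(1/2\), we keep only these and normalize, which gives (a). Otherwise the measure
\[
 \sum_{Z\in\cZ}\ \sum_{Y:\,Y\cup Z\notin\cF}p_Z\,p_{Z,Y}\,u_{Y\cup Z}
\]
has mass at least \(\eps/2\). Since \(u_{Y\cup Z}\le u_Y+u_Z\), it is at most \(\alpha+\sum_{Z\in\cZ}p_Z\beta_Z\), which has mass at most \(2\). Normalizing gives (b).
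\end{proof}

\subsection{A dense color contains the target}

Our next aim is to pass from \((J,\eps)\)-density, for large \(J\), to \((k,1)\)-density. A family of blocks is \emph{\((i,\eps)\)-unavoidable} in a complex \(\cK\) if every \((i,\eps)\)-dense subcomplex of \(\cK\) contains one of its members. By (D2), this member can be taken to have size at most \(2^i\). It is essential that \(\eta\) in the following lemma does not depend on \(i\).

\begin{lemma}\label{lem:escape}
For all \(j\ge0\) and \(0<\eps\le1/2\) there is \(\eta>0\), and for every \(i\) there is \(J\ge i\), such that the following holds. If \(\cB\) is \((i,2\eps)\)-unavoidable in \(\cK\) and the complex \(\cF\) is not \((j,\eps)\)-dense, then the \(\eta\)-pieces of \(\cB\) that \(j\)-escape \(\cF\) are \((J,2\eps)\)-unavoidable in \(\cK\).
\end{lemma}

\begin{proof}
For \(j=0\), the complex \(\cF\) has finitely many vertices, and by (D2) we can take \(\eta=1\) and \(J=i\). Let \(\eta\) and \(J\) work for \(j\), and put \(m=2^J\). We show that \(\eps\eta/4\) and \(J+2^m+1\) work for \(j+1\).

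Suppose that \(\cF\) is not \((j+1,\eps)\)-dense, and let \(\cK'\subseteq\cK\) be \((J+2^m+1,2\eps)\)-dense with core \(\cE\). Consider the \((\eta/2)\)-pieces of \(\cB\) that lie in \(\cE\) and have size at most \(m\). There is at least one, since \(J\ge i\). Among all their \(j\)-decompositions choose one of least height, say \(\alpha=\sum p_Zu_Z\) with carrier \(X\).

Apply the definition of a core to the weighting \(\sigma=\sum p_Z\sigma_Z\) of \(X\). This gives \(W\subseteq X\) with \(\sigma(W)\ge2\eps\) such that \(\cL=\cE\cap\cK'(X,W)\) is \((J+2^m,2\eps)\)-dense. Put \(W_Z=W\cap Z\), and let \(\cZ\) be the set of parts with \(\sigma_Z(W_Z)\ge\eps\). Then \(\sum_{Z\in\cZ}p_Z\ge\eps\) and \(|\cZ|<2^m\).

By \eqref{eq:rank} and induction, for each \(Z\in\cZ\), every \((J,2\eps)\)-dense subcomplex of \(\cL\) contains an \(\eta\)-piece \((Y_Z,\beta_Z)\) of \(\cB\) of size at most \(m\) that \(j\)-escapes \(\cF^{Z,W_Z}\). We can choose these so that \(\bigcup Y_Z\in\cL\). Indeed, choose the first in a core of \(\cL\), and continue in \(\cL(Y_Z,\emptyset)\), whose first density parameter is smaller by only one.

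Now apply Lemma~\ref{lem:descent}. Outcome (a) contradicts the minimality of the height, since \(Y_Z\in\cE\). Outcome (b) gives the required block, since \(X^*\in\cK'\).
\end{proof}

A block \((X,\mu)\) is \emph{\(\theta\)-thin} for \(\cF\) if \(\mu(Z)\le\theta\) for all \(Z\in\cF\). This property is preserved by mixtures. The next lemma therefore lets us make one block thin for many complexes at once.

\begin{lemma}\label{lem:mix}
For all \(i,j\ge0\), \(0<\eps\le1/2\) and \(0<\theta<1\) there is \(J\) such that the following holds. Suppose that \(\cB\) is \((i,2\eps)\)-unavoidable in \(\cK\), and that the \(\theta\)-thin blocks for \(\cF\) are \((j,\eps)\)-unavoidable in \(\cK\). Then the mixtures of \(\cB\) that are \(2\theta\)-thin for \(\cF\) are \((J,2\eps)\)-unavoidable in \(\cK\).
\end{lemma}

\begin{proof}
Let \(\cF^*\) consist of the members of \(\cK\) that are not the carrier of a \(\theta\)-thin block for \(\cF\). This is a complex, and it is not \((j,\eps)\)-dense. Take \(\eta\) from Lemma~\ref{lem:escape}, and put \(\lambda=2^{-j-1}\eta\) and \(r_t=(1-\lambda)^t\). Let \(\cB_0\) be the family of mixtures of \(\cB\). For \(t\ge1\), let \(\cB_t\) consist of the blocks \((X,\pi)\) such that
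\[
 \bigl(X,\ (1-r_t)\nu+r_t\pi\bigr)\in\cB_0\quad\text{for some \(\theta\)-thin block \((X,\nu)\).}
\]
Each \(\cB_t\) is closed under mixtures. We show that \(\cB_t\) is \((i_t,2\eps)\)-unavoidable in \(\cK\) for some \(i_t\) depending only on \(i,j,\eps,t\). The lemma follows by taking \(t\) with \(r_t\le\theta\).

Put \(i_0=i\). Given \(i_t\), Lemma~\ref{lem:escape} provides \(i_{t+1}\) such that every \((i_{t+1},2\eps)\)-dense subcomplex of \(\cK\) contains a block \((X,\pi)\in\cB_t\) with \(\pi\ge\eta\sum p_Zu_Z\), where \(\sum p_Z=1\), \(|Z|\le2^j\) and \(Z\notin\cF^*\). Each of these \(Z\) belongs to \(\cK\), so it carries a \(\theta\)-thin measure \(\tau_Z\), and \(\tau_Z\le2^ju_Z\). Thus \(\tau=\sum p_Z\tau_Z\) is \(\theta\)-thin, and \(\pi=\lambda\tau+(1-\lambda)\pi'\) for a probability measure \(\pi'\). Then \((X,\pi')\in\cB_{t+1}\).
\end{proof}

\begin{lemma}\label{lem:thin}
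For all \(j\ge0\) and \(0<\eps,\gamma\le1\) there is \(J=J(j,\eps,\gamma)\) such that, if \(\cF\) is not \((j,1)\)-dense, then every \((J,\eps)\)-dense complex contains a \(\gamma\)-thin block for \(\cF\).
\end{lemma}

\begin{proof}
For \(j=0\), take a point mass at a vertex outside \(\cF\). Assume the lemma for \(j\), and suppose that \(\cF\) is not \((j+1,1)\)-dense. Let \(\rho\) be the corresponding rank. The case \(\gamma=1\) is trivial, and the iterates of \(\gamma\mapsto\gamma-\gamma^2/4\) tend to zero. So it suffices to deduce the statement for \(\gamma-\gamma^2/4\) from the statement for \(\gamma\). Put
\[
 \theta=\gamma/8,\qquad J_1=J(j,\eps/2,\eps\theta^2),\qquad m=2^{J_1}.
\]
Let \(\cK\) be \((J,\eps)\)-dense with core \(\cE\), where \(J\) is large. Among the blocks \((X,\sigma)\) in \(\cE\) of size at most \(m\), choose one that minimizes
\[
 h=\max\{\rho(Z):\ Z\subseteq X,\ \sigma(Z)>\eps\theta\}.
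\]
There is \(W\subseteq X\) with \(\sigma(W)\ge\eps\) such that \(\cL=\cE\cap\cK(X,W)\) is \((J-1,\eps)\)-dense. Let \(\sigma'\) be \(\sigma\) conditioned on \(W\). Call \(Z\subseteq W\) \emph{heavy} if \(\sigma'(Z)>\theta\). A heavy set has rank at most \(h\).

We claim that, for heavy \(Z\), the \(\theta\)-thin blocks for \(\cF(Z,Z)\) are \((J_1,\eps/2)\)-unavoidable in \(\cL\). By \eqref{eq:rank}, the complex \(\cF^{Z,Z}\) is not \((j,1)\)-dense. So each \((J_1,\eps/2)\)-dense subcomplex of \(\cL\) contains a block \((Y,\tau)\) of size at most \(m\) that is \(\eps\theta^2\)-thin for \(\cF^{Z,Z}\). Suppose that \(\tau(Y')>\theta\) for some \(Y'\subseteq Y\) in \(\cF(Z,Z)\), and let \(\tau'\) be \(\tau\) conditioned on \(Y'\). If \(U\subseteq Y'\) and \(\tau'(U)>\eps\theta\), then \(\tau(U)>\eps\theta^2\). Hence \(U\in\cF(Z,Z)\setminus\cF^{Z,Z}\), which means that \(\rho(U)<\rho(Z)\le h\). The block \((Y',\tau')\) lies in \(\cE\), so this contradicts the choice of \((X,\sigma)\). The claim follows.

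Start with the \(\gamma\)-thin blocks for \(\cF\), which are \((J(j+1,\eps,\gamma),\eps)\)-unavoidable in \(\cL\). Apply Lemma~\ref{lem:mix}, with \(\eps/2\) in place of \(\eps\), successively for each of the at most \(2^m\) heavy sets. If \(J\) is large enough in terms of \(j,\eps,\gamma\), we obtain a block \((Y,\tau)\) in \(\cL\) that is \(\gamma\)-thin for \(\cF\) and \(2\theta\)-thin for \(\cF(Z,Z)\) for every heavy \(Z\). The block
\[
 (X\cup Y,\mu),\qquad \mu=\tfrac{\gamma}{2}\sigma'+\bigl(1-\tfrac{\gamma}{2}\bigr)\tau,
\]
lies in \(\cK\). Let \(U\in\cF\) and \(Z=U\cap W\). If \(Z\) is not heavy, then \(\mu(U)\le\gamma\theta/2+(1-\gamma/2)\gamma\). If \(Z\) is heavy, then \(U\cap Y\in\cF(Z,Z)\), so \(\mu(U)\le\gamma/2+2\theta\). Both bounds are at most \(\gamma-\gamma^2/4\).
\end{proof}

\begin{corollary}\label{cor:dense}
If some complex is \((J(k,\eps,1/2),\eps)\)-dense, then every finite graph of treewidth at most \(k\) has a red copy.
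\end{corollary}

\begin{proof}
No block lying in a complex is \(1/2\)-thin for that same complex. So the complex is \((k,1)\)-dense by Lemma~\ref{lem:thin}, and Lemma~\ref{lem:embed} applies.
\end{proof}

\subsection{Some color is dense}

We now work in an \(N\)-board, still with one color called red. A block is \emph{free over \(C\)} if its carrier is. An \emph{\(\eta\)-piece of \(b\) over \(C\)} is an \(\eta\)-piece of the family of \(C\)-conjugates of the block \(b\). If \(C\subseteq D\), then an \(\eta'\)-piece over \(D\) of an \(\eta\)-piece of \(b\) over \(C\) is an \(\eta\eta'\)-piece of \(b\) over \(C\).

For probability measures \(\alpha\) and \(\beta\), let \(d(\alpha,\beta)\) be the probability that \(xy\) is a red edge when \(x\) and \(y\) are chosen independently according to \(\alpha\) and \(\beta\). A block \((X,\alpha)\) is \emph{\((\delta,w)\)-sparse to \(b\) over \(C\)} if \(d(\alpha,\beta)\le\delta\) whenever \(D\supseteq C\cup X\) is a clique with \(|D\setminus C|\le w\) and \((Y,\beta)\) is a \(C\)-conjugate of \(b\) that is free over \(D\).

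The next lemma is the counterpart of Lemma~\ref{lem:escape} on the board. Its constants, like those of Lemma~\ref{lem:light}, do not depend on \(N\) or on the board.

\begin{lemma}\label{lem:pair}
For all \(j\ge0\) and \(0<\eps\le1/3\) there is \(\eta>0\), and for every \(s\) there is \(m\ge s\), such that the following holds for all \(w\ge0\). Let \(b\) be a block of size at most \(s\) that is free over \(C\), where \(|C|+jw+m\le N\). Let \(\cF\) be a \(\Gamma_C\)-invariant complex that is not \((j,\eps)\)-dense. Then one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] Some \(\eta\)-piece of \(b\) over \(C\), of size at most \(m\) and free over \(C\), \(j\)-escapes \(\cF\).
\item[\textup{(ii)}] There are a clique \(C'\supseteq C\) with \(|C'\setminus C|\le jw\) and \(\eta\)-pieces \(a',b'\) of \(b\) over \(C\), both of size at most \(m\) and free over \(C'\), such that \(a'\) is \((3\eps,w)\)-sparse to \(b'\) over \(C'\).
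\end{enumerate}
\end{lemma}

\begin{proof}
For \(j=0\), property (S2) gives (i) with \(\eta=1\) and \(m=s\). Let \(\eta\) and \(m\) work for \(j\), and put \(\kappa=\eps2^{-2^j}\). We show that \(2^{-j-2}\eps\kappa\eta\) and \(2^mm\) work for \(j+1\).

Suppose that \(\cF\) is not \((j+1,\eps)\)-dense. Consider the \((\kappa\eta/2)\)-pieces of \(b\) over \(C\) that have size at most \(m\) and are free over \(C\); the block \(b\) is one of them. Among all their \(j\)-decompositions choose one of least height, say \(\alpha=\sum p_Zu_Z\) with carrier \(X\). Put \(\sigma=\sum p_Z\sigma_Z\), and note that \(\sigma\le2^j\alpha\). If \((X,\sigma)\) is \((3\eps,w)\)-sparse to \(b\) over \(C\), then (ii) holds with \(C'=C\).

Otherwise there are a clique \(D\supseteq C\cup X\) with \(|D\setminus C|\le w\) and a \(C\)-conjugate \((Y,\beta)\) of \(b\), free over \(D\), with \(d(\sigma,\beta)>3\eps\). Let \(\cZ\) be the set of parts with \(d(\sigma_Z,\beta)\ge2\eps\). Then \(\sum_{Z\in\cZ}p_Z\ge\eps\). For \(Z\in\cZ\), the vertices of \(Y\) whose red neighborhood in \(Z\) has \(\sigma_Z\)-measure at least \(\eps\) form a set of \(\beta\)-measure at least \(\eps\). As \(Z\) has at most \(2^{2^j}\) subsets, there is \(W_Z\subseteq Z\) with \(\sigma_Z(W_Z)\ge\eps\) whose common red neighborhood has \(\beta\)-measure at least \(\kappa\). Condition \(\beta\) on this neighborhood to get a block \(b_Z\) with carrier \(Y\). It is a \(\kappa\)-piece of \(b\) over \(C\).

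Ranks are \(\Gamma_C\)-invariant and \(Z\subseteq D\), so \(\cF^{Z,W_Z}\) is \(\Gamma_D\)-invariant. By \eqref{eq:rank}, the induction hypothesis applies to \(b_Z\), \(D\) and \(\cF^{Z,W_Z}\). If it gives (ii) for some \(Z\), then (ii) holds for \(b\) and \(C\). So assume that for each \(Z\in\cZ\) it gives a block \((Y_Z,\beta_Z)\) as in (i). This is a piece of \(b_Z\) over \(D\), so its support is joined in red to \(W_Z\). It is also a \(\kappa\eta\)-piece of \(b\) over \(C\).

All these properties are shared by the \(D\)-conjugates of \((Y_Z,\beta_Z)\). Since \(|\cZ|<2^m\) and \(|D|+2^mm\le N\), we may assume by (S5) that \(\bigcup Y_Z\) is free over \(D\). Then \(X^*=X\cup\bigcup Y_Z\) is a clique of size at most \(2^mm\). By (S3), both \(X^*\) and each \(Y_Z\) are free over \(C\). In Lemma~\ref{lem:descent}, outcome (a) now contradicts the minimality of the height, and outcome (b) gives (i).
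\end{proof}

We need a symmetric version of sparseness. Two cliques \(X\) and \(Y\) are \emph{\(w\)-linked over \(C\)} if there are cliques \(D\supseteq C\cup X\) and \(D'\supseteq C\cup Y\), each with at most \(w\) vertices outside \(C\), such that \(Y\) is free over \(D\) and \(X\) is free over \(D'\). A pair of blocks \((a,b)\) is \emph{\((\delta,w)\)-light over \(C\)} if \(d(\alpha,\beta)\le\delta\) for all \(C\)-conjugates \((X,\alpha)\) of \(a\) and \((Y,\beta)\) of \(b\) whose carriers are \(w\)-linked over \(C\). This notion is symmetric in \(a\) and \(b\). By \(\Gamma\)-invariance, it holds whenever \(a\) is \((\delta,w)\)-sparse to \(b\) over \(C\). It also passes to pieces:
\begin{enumerate}
\item[(L)] Let \((a,b)\) be \((\delta,w)\)-light over \(C\). Let \(a'\) be an \(\eta\)-piece of \(a\) over \(C\), let \(b'\) be an \(\eta'\)-piece of \(b\) over \(C\), and let \(C'\supseteq C\). If \(w'+|C'\setminus C|\le w\), then \((a',b')\) is \((\delta/(\eta\eta'),w')\)-light over \(C'\).
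\end{enumerate}
Indeed, if two carriers are \(w'\)-linked over \(C'\), then by (S3) any nonempty subsets of them are \(w\)-linked over \(C\). So (L) follows from the bilinearity of \(d\).

\begin{lemma}\label{lem:light}
For all \(k\ge1\) and \(0<\delta\le1\) there is \(\eta>0\), for every \(s\) there is \(m\), and for every \(w\) there is \(\ell\), such that the following holds in every \(N\)-board for a graph \(H\) of treewidth at most \(k\). Let \(b\) be a block of size at most \(s\) that is free over \(C\), where \(|C|+\ell\le N\). Then there are a clique \(C'\supseteq C\) with \(|C'\setminus C|\le\ell\) and an \(\eta\)-piece \(b'\) of \(b\) over \(C\), of size at most \(m\) and free over \(C'\), such that \((b',b')\) is \((\delta,w)\)-light over \(C'\).
\end{lemma}

\begin{proof}
For \(\delta=1\) take \(b'=b\) and \(C'=C\). As before, it suffices to pass from \(\delta\) to \(\delta-\delta^2/4\). Let \(\eta_1\) be the constant for \(\delta\), and put
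\[
 \eps=\delta^2\eta_1/12,\qquad j=J(k,\eps,1/2).
\]
Let \(\eta_0\) and \(m_0\) be given by Lemma~\ref{lem:pair} for \(j,\eps,s\). Let \(m_1\) and \(\ell_1\) be the constants of the present lemma for \(\delta,2m_0,w\). We take
\[
 \eta=\eta_0\eta_1,\qquad m=m_1,\qquad \ell=j(w+\ell_1)+2m_0+\ell_1 .
\]
Note that \(\eta\) does not depend on \(s\) or \(w\), and \(m\) does not depend on \(w\).

By Corollary~\ref{cor:dense}, the complex of all cliques is not \((j,\eps)\)-dense. No block escapes it, so Lemma~\ref{lem:pair}, with \(w+\ell_1\) in place of \(w\), gives outcome (ii). We obtain \(C_1\supseteq C\) and \(\eta_0\)-pieces \(a_1,b_1\) of \(b\) over \(C\), free over \(C_1\), such that \((a_1,b_1)\) is \((3\eps,w+\ell_1)\)-light over \(C_1\). By (S5), we may assume that the union of their carriers is free over \(C_1\). Let \(b_1^+\) be the block with this union as its carrier and with the measure of \(b_1\).

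Apply the statement for \(\delta\) to \(b_1^+\) and \(C_1\). It gives \(C'\supseteq C_1\) with \(|C'\setminus C_1|\le\ell_1\) and an \(\eta_1\)-piece \(b_2=(X,\beta)\) of \(b_1^+\) over \(C_1\), of size at most \(m_1\) and free over \(C'\), such that \((b_2,b_2)\) is \((\delta,w)\)-light over \(C'\). The clique \(X\) contains the carrier of a \(C_1\)-conjugate of \(b_1^+\), and therefore that of a \(C_1\)-conjugate of \(a_1\). Let \(\alpha\) be the measure of the latter, and put \(a_2=(X,\alpha)\). Over \(C_1\), the block \(a_2\) is a \(1\)-piece of \(a_1\) and \(b_2\) is an \(\eta_1\)-piece of \(b_1\). By (L), the pair \((a_2,b_2)\) is \((\delta^2/4,w)\)-light over \(C'\).

Put \(\lambda=\delta/2\) and \(b'=(X,\lambda\alpha+(1-\lambda)\beta)\). This is an \(\eta\)-piece of \(b\) over \(C\). If two \(C'\)-conjugates of \(b'\) have \(w\)-linked carriers, then the red density between them is at most
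\[
 \lambda^2+2\lambda(1-\lambda)\frac{\delta^2}{4}+(1-\lambda)^2\delta\ \le\ \delta-\frac{\delta^2}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:light} once for each color. Write \(\eta(\delta)\), \(m(\delta,s)\) and \(\ell(\delta,s,w)\) for its constants. For \(c=q,\ldots,1\), define
\[
 \delta_c=\frac{(\eta_{c+1}\cdots\eta_q)^2}{2q},\qquad \eta_c=\eta(\delta_c).
\]
Next put \(m_0=1\) and \(m_c=m(\delta_c,m_{c-1})\) for \(c=1,\ldots,q\). Then, for \(c=q,\ldots,1\), define
\[
 w_c=m_q+\ell_{c+1}+\cdots+\ell_q,\qquad \ell_c=\ell(\delta_c,m_{c-1},w_c).
\]
Finally let \(N=\ell_1+\cdots+\ell_q+2m_q\). This number depends only on \(q\) and \(k\).

Suppose that Builder cannot force some graph \(H\) of treewidth at most \(k\) while keeping the treewidth below \(N\). Take an \(N\)-board for \(H\). Let \(C_0=\emptyset\), and let \(b_0\) be a point mass at a vertex that is free over \(\emptyset\). For \(c=1,\ldots,q\), apply Lemma~\ref{lem:light} to \(b_{c-1}\) and \(C_{c-1}\), with color \(c\) in the role of red. We get \(C_c\supseteq C_{c-1}\) with \(|C_c\setminus C_{c-1}|\le\ell_c\), and an \(\eta_c\)-piece \(b_c\) of \(b_{c-1}\) over \(C_{c-1}\). The block \(b_c\) has size at most \(m_c\) and is free over \(C_c\), and \((b_c,b_c)\) is \((\delta_c,w_c)\)-light over \(C_c\) in color \(c\).

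The last block \(b_q\) is an \((\eta_{c+1}\cdots\eta_q)\)-piece of \(b_c\) over \(C_c\). By (L), the pair \((b_q,b_q)\) is \((1/(2q),m_q)\)-light over \(C_q\) in every color. On the other hand, (S4) gives a \(C_q\)-conjugate of \(b_q\) whose carrier is \(m_q\)-linked over \(C_q\) to that of \(b_q\). These two carriers are disjoint and completely joined, so the \(q\) color densities between the two blocks sum to \(1\). Each of them is at most \(1/(2q)\), a contradiction.
\end{proof}

\section{Treewidth two}\label{sec:two}

For \(k=2\) it is enough to give ranks to edges, and the upper bound follows directly from Lemma~\ref{lem:board}. For the lower bound, Painter colors some edges in advance. She does this for pairs with many common neighbors, the same pairs that are joined in Bodlaender's treewidth algorithm~\cite{Bod}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that \(\ftw_q(2)>q+1\). Then there is a \((q+2)\)-board for some graph \(H\) of treewidth at most \(2\). Let \(E_0\) be its edge set. Let \(E_{\xi+1}\) consist of the edges \(uv\in E_\xi\) for which there are infinitely many \(x\) such that \(ux\) and \(vx\) lie in \(E_\xi\) and have the color of \(uv\). Take intersections at limit ordinals. If this sequence stabilized at a nonempty set, we could embed every \(2\)-tree, and hence \(H\), in one color. So every edge has a rank, the largest \(\xi\) such that it lies in \(E_\xi\). Ranks are \(\Gamma\)-invariant.

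Let \(C_0=\emptyset\) and let the vertex \(x_0\) be free over \(C_0\). For \(t=1,\ldots,q+1\), call a pair of vertices \((v,x)\) \emph{\(t\)-good} if both are \(C_{t-1}\)-conjugates of \(x_{t-1}\), \(x\) is free over \(C_{t-1}\cup\{v\}\), and \(v\) is free over \(C_{t-1}\cup\{x\}\). Such pairs exist by (S4). Choose one, \((v_t,x_t)\), for which the rank \(\rho_t\) of the edge \(v_tx_t\) is least, and put \(C_t=C_{t-1}\cup\{v_t\}\).

There are \(s<t\) such that \(v_sx_s\) and \(v_tx_t\) have the same color. Both \(v_t\) and \(x_t\) are \(C_s\)-conjugates of \(x_s\). Hence \(v_s\) is free over \(C_{s-1}\cup\{v_t\}\) and over \(C_{s-1}\cup\{x_t\}\). By (S3), the pair \((v_t,x_t)\) is \(s\)-good, so \(\rho_t\ge\rho_s\). By (S2), the vertex \(x_t\) has infinitely many \(C_t\)-conjugates \(x\). For each of them the triangle \(v_sv_tx\) is monochromatic, \(v_sx\) has rank \(\rho_s\), and \(v_tx\) has rank \(\rho_t\). Thus \(v_sv_t\) has rank greater than \(\rho_s\). But it is a conjugate of \(v_sx_s\), a contradiction. This proves the upper bound, and \eqref{eq:ccjo} then gives \(\ftw_2(2)=3\).

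For the lower bound, let \(t\ge1\) and \(q\ge5t\). We show that Painter avoids monochromatic triangles if Builder's graph \(G\) always has treewidth at most \(t\). In a tree-decomposition of width at most \(t\), two vertices \(u,v\) with more than \(t\) common neighbors share a bag. Otherwise the bag containing \(u\) that is closest to the bags containing \(v\) would contain all the common neighbors as well as \(u\).

Painter maintains a colored supergraph \(G^+\) of \(G\) with three properties. It has no monochromatic triangle, its nonadjacent vertices have at most \(t\) common neighbors, and every tree-decomposition of \(G\) of width at most \(t\) is also one of \(G^+\). If Builder draws an edge of \(G^+\), she uses the color it already has. Otherwise she adds the edge to \(G^+\), and then repeatedly joins nonadjacent vertices with more than \(t\) common neighbors. This restores the last two properties. In particular, the enlarged graph has treewidth at most \(t\).

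It remains to color the new edges. Say that two of them \emph{conflict} if they lie in a common triangle. The neighborhood of a vertex has treewidth at most \(t-1\), so a set \(S\) of new edges spans at most \(\sum_u(t-1)\deg_S(u)=2(t-1)|S|\) conflicts. Hence the new edges can be ordered so that each conflicts with at most \(4(t-1)\) earlier ones. Each also lies in at most \(t\) triangles with two old edges, and each such triangle forbids at most one color. Since \(4(t-1)+t<q\), Painter can color the new edges greedily, giving conflicting edges different colors, without creating a monochromatic triangle.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} answers Problem~\ref{p:tw} for all \(q\) and \(k\). The number \(N(q,k)\) can be computed from the proof, but the nested inductions make it enormous, and we have no reason to think that it is close to the truth. Is \(\ftw_q(k)\) bounded by a polynomial in \(q\) and \(k\)? Is \(\ftw_q(2)=q+1\) for every \(q\)? Our argument is indirect and gives no explicit bound on the number of rounds, so a direct strategy would also be of interest.

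Chen, Lin and Song~\cite{CLS} also ask about maximum degree, a question that goes back to Butterfield et al.~\cite{BGKMSW}. Our method does not settle it, because Lemma~\ref{lem:board} depends on attaching arbitrarily many pieces to the same clique.

\section*{Declaration on the use of AI}
The results, proofs and text of this paper were produced by an AI system. They have not been refereed or formally verified.

\end{document}
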